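# Koornwinder polynomials: a filling formula with boundedly many letters per box, and integrality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colmenarejo, Gagnon and Ram expand the relative Koornwinder polynomials $E^z_\mu$ over compressed set-valued tableaux, of which there can be $2^{\Omega(n|\mu|)}$. We give a formula for all $\mu$, $z$ and all six parameters with at most $(4n^9)^{|\mu|}$ terms. It is a sum over fillings, with one letter per box, of a diagram at most ten times the size of $\mu$. We also prove that an explicit product of at most $2|\mu|$ binomials clears all denominators of $E_\mu$.

## 1. Introduction

Let $E_\mu$, $\mu\in\mathbb Z^n$, be the monic nonsymmetric Koornwinder polynomials with parameters $q,t,a,b,c,d$. For a signed permutation $z$, the relative polynomial $E^z_\mu$ is the monic multiple of $T_zE_\mu$. Let $P_\lambda$ be the monic symmetric polynomial. Put $|\mu|=\sum_i|\mu_i|$ and $g=abcd/q$.

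### Previous results

In type $GL_n$, the Haglund–Haiman–Loehr formula [HHL] has one letter per box, hence at most $n^{|\mu|}$ terms.

For Koornwinder polynomials there is the alcove walk formula of Ram and Yip [RY] (see also [OS]). The best general formula we know is its compression by Colmenarejo, Gagnon and Ram [CGR, §5.2], a sum over *CSV-tableaux*. A single box of such a tableau can have exponentially many possible entries in $n$, and the "around-the-end" weights are nested sums [CGR, §2.6]. The authors note that their formula has significantly more terms than its $GL_n$ counterpart.

Other formulas cover special cases:

- open boundary ASEP polynomials indexed by $\{-1,0,1\}^n$ [CMW];
- Hall–Littlewood polynomials of types $B$ and $C$ [Le];
- a totally asymmetric specialization [MV];
- the symmetric polynomials [Ok, vDE].

Integral forms of the nonsymmetric polynomials are known in type $GL_n$ [Kn]. For Koornwinder polynomials, Rains [Ra, §5] proved that the only possible denominator factors of $C^+_\lambda P_\lambda$ are binomials $1-q^it^j$, where
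$$C^+_\lambda=\prod_{(i,j)\in\lambda}\bigl(1-g\,q^{\lambda_i+j-1}t^{2n-i-\lambda'_j}\bigr).$$
That theorem does not say which binomials occur, or with what multiplicity.

### New results

**Theorem A.** For every $\mu\in\mathbb Z^n$ there is an explicit diagram, with at most $10|\mu_i|$ boxes in row $i$, with the following property. For every $z$, the polynomial $E^z_\mu$ is an explicit product times a sum over admissible fillings of the diagram, with one letter from $\{\pm1,\dots,\pm n\}$ in each box. Each term is a monomial in $x$ times one closed-form factor per box. The number of terms is at most
$$(4n^9)^{|\mu|}.$$
In contrast, the number of CSV-tableaux is at least $2^{N(\mu)}$, where
$$N(\mu)=\sum_{i<j}\max\bigl(0,\min(|\mu_i|,|\mu_j|)-1\bigr).$$

For $\mu=(n,\dots,2,1)$, the number of terms drops from at least $2^{\binom n3}$ to $2^{O(n^2\log n)}$. The order $n^{O(|\mu|)}$ is that of the $GL_n$ formula. As a bound in terms of $n$ and $|\mu|$, it is optimal up to the constant in the exponent (Remark 6).

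Theorem A is one case of a family of formulas (Theorem 4). Another member has exactly as many terms as the CSV formula, with closed forms in place of the nested sums. So the best member of the family is never longer than the CSV formula.

For the second result, define
$$\eta_i=\Bigl|2\mu_i-1+\frac i{n+1}\Bigr|,\qquad h_i=\lfloor\eta_i\rfloor,\qquad \rho(s)=\#\{j:\eta_j<s\},\qquad k_i=\rho(\eta_i).$$
We call $h_i$ the *height* of row $i$. The values $0,1,-1,2,-2,\dots$ have heights $0,1,2,3,4,\dots$. We call $k_i$ the *rank* of row $i$. The ranks form a permutation of $0,\dots,n-1$. With $r$ running over integers, set
$$D_\mu=\prod_{i=1}^n\ \prod_{0<r<\eta_i/2}\bigl(1-q^rt^{k_i+1-\rho(\eta_i-2r)}\bigr)\prod_{\eta_i/2<r<\eta_i}\bigl(1-gq^rt^{k_i+\rho(2r-\eta_i)}\bigr).$$

**Theorem B.** For all $\mu$ and $z$, the coefficients of $D_\mu T_zE_\mu$ lie in $\mathbb Z[q,t,a,b,c,d]$. No factor of $D_\mu$ involving $g$ can be omitted. For every partition $\lambda$, the coefficients of
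$$C^+_\lambda\prod_{(i,j)\in\lambda,\ j<\lambda_i}\bigl(1-q^{\lambda_i-j}t^{\lambda'_j-i+1}\bigr)\cdot P_\lambda$$
also lie in $\mathbb Z[q,t,a,b,c,d]$.

The idea behind Theorem A is to give up reduced words. One letter suffices to move an entry of $\mu$ past any run of equal entries. We choose a path from $\mu$ to $0$, in general not reduced, that creates long runs and removes the short rows first.

We do not obtain one letter per box of $\mu$ itself, and the constants $9$ and $10$ are not optimized.

## 2. Background

### 2.1 Operators

Put $t_0=-ab/q$, $t_n=-cd$, and $t_i=t$ for $0<i<n$. On Laurent polynomials, $s_0$ acts by $x_1\mapsto q/x_1$, $s_n$ acts by $x_n\mapsto1/x_n$, and the other $s_i$ exchange $x_i$ and $x_{i+1}$. On $\mathbb Z^n$ they act by $\mu_1\mapsto1-\mu_1$, by $\mu_n\mapsto-\mu_n$, and by exchanges. Let $T_i=t_i-\phi_i(x)(1-s_i)$, where
$$\phi_0=\frac{(x_1-a)(x_1-b)}{x_1^2-q},\qquad \phi_i=\frac{x_{i+1}-tx_i}{x_{i+1}-x_i},\qquad \phi_n=\frac{(1-cx_n)(1-dx_n)}{1-x_n^2}.$$
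These are the operators $t_i^{1/2}T_i$ of [CGR]. They satisfy the braid relations and $(T_i-t_i)(T_i+1)=0$.

Let $Y_j=T_{j-1}^{-1}\cdots T_1^{-1}T_0T_1\cdots T_n\cdots T_j$. The polynomial $E_\mu$ has coefficient $1$ at $x^\mu$ and satisfies
$$Y_jE_\mu=t^{n-j}y_j(\mu)E_\mu,\qquad y_j(\mu)=\begin{cases}g\,q^{-\mu_j}t^{k_j}&\mu_j\le0,\\ q^{-\mu_j}t^{-k_j}&\mu_j>0.\end{cases}$$
Note that $y_{i+1}=y_i/t$ when $\mu_i=\mu_{i+1}$.

Let $W=\langle s_1,\dots,s_n\rangle$ be the group of signed permutations. Order the *letters* by $1\prec\dots\prec n\prec-n\prec\dots\prec-1$. For a reduced word $z=s_{i_1}\cdots s_{i_l}$ put
$$T_z=T_{i_1}\cdots T_{i_l},\qquad\chi(z)=t_{i_1}\cdots t_{i_l},\qquad e_z=T_z/\chi(z).$$
Let $v_\mu(i)=\pm(n-k_i)$, with the minus sign exactly when $\mu_i>0$. The definition in [CGR] reads
$$E^z_\mu=\bigl(\chi(z)\chi(v_\mu)/\chi(zv_\mu^{-1})\bigr)^{1/2}\,e_zE_\mu. \tag{1}$$

Let $\sigma=s_1\cdots s_n\cdots s_1$, which exchanges $1$ and $-1$. For $1\le i\le n$ put
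$$\xi_{\pm i}=(ct^{n-i}x_i)^{\pm1},\qquad\theta_i=1,\qquad\theta_{-i}=-c/d.$$
Finally, put $U=\xi_1e_\sigma$ and
$$\psi(u)=\frac{1-tu}{1-u},\qquad p_R(w)=\frac{1-gw^2}{(1-cdw)(1-gw)},\qquad p_L(w)=\frac{1-gqw^2}{(1-acw)(1-bcw)}.$$

### 2.2 Known facts

We use the standard intertwiner relations [Sa, St, Mac]. They are stated in [CGR, §4.1, §A.2, §A.3], where our $U$ is $u_n^{1/2}(T_0^\vee)^{-1}$ and $u_n=-c/d$. Ranks below are those of $\nu$.

- **(F0)** If $1\le i\le n$ and $s_i\nu=\nu$, then $T_iE_\nu=t_iE_\nu$.
- **(F1)** If $\nu_i\ne\nu_{i+1}$ and $u=y_{i+1}(\nu)/y_i(\nu)$, then $(T_i-t+\psi(u))E_\nu$ is a nonzero multiple of $E_{s_i\nu}$. It equals $E_{s_i\nu}$ if $\nu_i>\nu_{i+1}$.
- **(F2)** If $\nu_n>0$ and $w=q^{\nu_n}t^{k_n}$, then $E_{s_n\nu}=(T_n-t_n+p_R(w)^{-1})E_\nu$.
- **(F3)** If $\nu_1\le0$ and $w=q^{-\nu_1}t^{k_1}$, then $ct^{k_1}E_{s_0\nu}=(U-1+p_L(w)^{-1})E_\nu$.
- **(F4)** For $z\in W$, we have $e_z(U-1)=\theta_{z(1)}(\xi_{z(1)}e_{z\sigma}-e_z)$.

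We also use the standard symmetrization formula [Mac, §5.7].

- **(F5)** Let $\lambda$ be a partition, and let $z$ run over the minimal representatives of $W/W_\lambda$. Then $T_zE_\lambda$ is $x^{z\lambda}$ plus monomials from lower $W$-orbits, and $P_\lambda=\sum_zT_zE_\lambda$.

A *raising step* is a step $\nu\to s_i\nu$ as in (F2), in (F3), or in (F1) with $\nu_i>\nu_{i+1}$.

### 2.3 Evaluation

Let $\operatorname{ev}$ be evaluation at the point $x^\circ$ where all $\xi_i=1$. The functions $\phi_1,\dots,\phi_n$ vanish there, so $\operatorname{ev}\circ e_z=\operatorname{ev}\circ U=\operatorname{ev}$. Put
$$Q_\mu=\prod_{i=1}^n\ \prod_{0\le r<|\mu_i|}(1-acq^rt^{k_i})(1-bcq^rt^{k_i})\prod_{0<r<\eta_i/2}(1-cdq^rt^{k_i})(1-q^rt^{k_i+1}).$$
The value of $\operatorname{ev}E_\mu$ is known [St]. We derive it in the form we need. We regard the entries of $\mu$ as *rows*, which move when $s_i$ is applied.

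**Lemma 1.** Every $\mu$ is reached from $0$ by raising steps. Each row keeps its rank under a raising step and under its inverse. Moreover,
$$\operatorname{ev}E_\mu=\frac{Q_\mu}{D_\mu}\prod_i(ct^{k_i})^{-|\mu_i|}. \tag{2}$$

*Proof.* Place row $i$ at $\epsilon_i=i/(n+1)$, so that $\eta_i=|2\mu_i-1+\epsilon_i|$. Now let the $\epsilon_i$ vary in $[0,1]$. For $i\neq j$, a number $\eta_i\pm\eta_j$ can be an even integer only if $\epsilon_i=\epsilon_j$. The number $\eta_i$ can be an integer only if $\epsilon_i\in\{0,1\}$. Each raising step is a continuous motion with exactly one such event.

- In (F1), two rows with values $v>v'$ and ranks $k,k'$ pass each other. Put $r=v-v'$. If $v>0\ge v'$, then $\eta+\eta'$ increases through $2r$, and $u=gq^rt^{k+k'}$. Otherwise $|\eta-\eta'|$ increases through $2r$, and $u=q^rt^{|k-k'|}$.
- In (F2), the last row goes to $1$, changes value, and returns. Its $\eta$ increases through $2\nu_n$.
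- In (F3), the first row goes to $0$, changes value, and returns. Its $\eta$ increases through $1-2\nu_1$.

No difference $\eta_i-\eta_j$ passes through $0$, so ranks are preserved. Therefore each raising step adds exactly one factor to the product
$$\prod_{\eta_j<\eta_i}\Bigl[\prod_{0<2r<\eta_i-\eta_j}\psi(q^rt^{k_i-k_j})\prod_{0<2r<\eta_i+\eta_j}\psi(gq^rt^{k_i+k_j})\Bigr]\cdot\prod_i\Bigl[\prod_{0<2r<\eta_i}\frac1{p_R(q^rt^{k_i})}\prod_{0<2r+1<\eta_i}\frac1{ct^{k_i}p_L(q^rt^{k_i})}\Bigr].$$
By (F1)–(F3), the step multiplies $\operatorname{ev}E$ by that same factor.

The product is empty for $\mu=0$. If $\mu\neq0$, then $\mu_1>0$, or $\mu_n<0$, or $\mu_i<\mu_{i+1}$ for some $i$, so $\mu$ results from a raising step. Induction on the number of factors shows that $\mu$ is reached from $0$ and that the product equals $\operatorname{ev}E_\mu$.

For fixed $i$ and $r$, the two products over $j$ telescope to
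$$\frac{1-q^rt^{k_i+1}}{1-q^rt^{k_i+1-\rho(\eta_i-2r)}}\quad(0<r<\eta_i/2),\qquad\frac{1-gq^rt^{2k_i}}{1-gq^rt^{k_i+\rho(2r-\eta_i)}}\quad(0<r<\eta_i).$$
The factors $1-gq^rt^{2k_i}$ cancel the denominators of $1/p_R$ and $1/p_L$. For $r<\eta_i/2$ we have $\rho(2r-\eta_i)=0$, and $1-gq^rt^{k_i}$ cancels against the numerator of $1/p_R$. What remains is (2). ∎

### 2.4 One-step rules

Define $F^z_\mu=e_zE_\mu/\operatorname{ev}E_\mu$. Then $\operatorname{ev}F^z_\mu=1$ and $F^z_0=1$. By (F0),
$$F^{zs_i}_\mu=F^z_\mu\qquad\text{if } s_i\mu=\mu,\ 1\le i\le n. \tag{3}$$
Write $[\,\cdot\,]$ for the indicator of a condition. The quadratic relation gives
$$e_z(T_i-t_i)=t_i^{[\ell(zs_i)>\ell(z)]}(e_{zs_i}-e_z).$$
Apply $e_z$ to (F1)–(F3), use this identity or (F4), and divide by the value at $x^\circ$. We obtain three rules.

If $\mu_i\ne\mu_{i+1}$ and $u=y_i(\mu)/y_{i+1}(\mu)$, then
$$F^z_\mu=pF^{zs_i}_{s_i\mu}+(1-p)F^z_{s_i\mu},\qquad p=t^{[z(i)\prec z(i+1)]}\frac{1-u}{1-tu}. \tag{4}$$
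If $\mu_n<0$, then
$$F^z_\mu=pF^{zs_n}_{s_n\mu}+(1-p)F^z_{s_n\mu},\qquad p=t_n^{[z(n)>0]}\,p_R(q^{-\mu_n}t^{k_n}). \tag{5}$$
If $\mu_1>0$, then
$$F^z_\mu=p\,\xi_{z(1)}F^{z\sigma}_{s_0\mu}+(1-p)F^z_{s_0\mu},\qquad p=\theta_{z(1)}\,p_L(q^{\mu_1-1}t^{k_1}). \tag{6}$$

Rule (4) holds whichever of $\mu_i,\mu_{i+1}$ is larger. This is what allows non-reduced paths.

## 3. The filling formula

A *state* is a pair $(\mu,z)$. The row in position $i$ has value $\mu_i$ and holds the letter $z(i)$. In each of the three moves below, one row, of rank $k$ and holding the letter $\alpha$, takes a letter $\beta$ called the *outcome*. If a different row held $\beta$ or $-\beta$, that row receives $\alpha$. All other rows keep their letters. Put
$$\omega_u(\alpha,\beta)=\begin{cases}1-t&\beta\succ\alpha,\\1-u&\beta=\alpha,\\(1-t)u&\beta\prec\alpha.\end{cases}$$

**Jump.** The row in position $i$ passes the next $m\ge0$ rows on one side. These rows must have a common value, different from $\mu_i$. Let $S$ be the set of their letters. The outcomes are the $m+1$ letters $\beta\in S\cup\{\alpha\}$. For a jump to the right, put $u=y_i/y_{i+1}$. The weight is
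$$J(\beta)=\frac{t^{\#\{\gamma\in S\,:\,\gamma\succ\beta\}}\,\omega_u(\alpha,\beta)}{1-t^mu}. \tag{7}$$
For a jump to the left, put $u=y_{i-1}/y_i$ and reverse the order $\prec$ throughout (7). If $m=0$, the weight is $1$.

**Left turn.** The first row has value $v>0$ and changes it to $1-v$. Put $p=\theta_\alpha\,p_L(q^{v-1}t^k)$. The outcome $-\alpha$ has weight $p\,\xi_\alpha$, and the outcome $\alpha$ has weight $1-p$.

**Right turn.** The last nonzero row has value $-v<0$ and changes it to $v$. Let $m\ge0$ be the number of zeros after it. The outcomes form the set $C=\{\pm z(n-m),\dots,\pm z(n)\}$. Put
$$w=q^vt^k,\qquad u=t^{1-m}w,\qquad\Omega=\frac{1-gw^2}{(1-tw)(1-cdw)(1-gt^mw)}.$$
For $\beta\ne\alpha$, the weight is
$$K(\beta)=\Omega\;t_n^{[\beta<0]}\;t^{\#\{\gamma\in C\setminus\{-\alpha,-\beta\}\,:\,\gamma\prec\beta\}}\;\omega_u(\alpha,-\beta). \tag{8}$$
The remaining weight is $K(\alpha)=1-\sum_{\beta\ne\alpha}K(\beta)$. Let $|\alpha|$ be the $j$-th smallest positive letter of $C$. Summing geometric series gives
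$$K(\alpha)=1-\Omega\cdot\begin{cases}1-t^{m+1}-(1-t)t^{j-1}+t_nt^m(1-tw)&\alpha>0,\\ 1-tw+t_nw\bigl(1-t^{m+1}-(1-t)t^{m+1-j}\bigr)&\alpha<0.\end{cases} \tag{9}$$

Suppose a move takes $\mu$ to $\nu$, and the outcome $\beta$ produces the state $(\nu,z_\beta)$. We claim that
$$F^z_\mu=\sum_\beta\operatorname{weight}(\beta)\,F^{z_\beta}_\nu. \tag{10}$$
For a left turn this is (6). The next two lemmas treat the other moves.

For a jump over zeros, (10) is the $0$-gap compression of [GR, CGR]. Weights of the shape (7) are also familiar from stochastic vertex models; see [BW].

**Lemma 2.** Equation (10) holds for jumps.

*Proof.* Consider a jump to the right. If $l$ letters of $S$ are $\succ\alpha$, the numerators in (7) add up to
$$(1-t^l)+t^l(1-u)+u(t^l-t^m)=1-t^mu.$$
So the weights sum to $1$.

We use induction on $m$, the case $m=0$ being trivial. Expand the jump over the first $m-1$ rows. Then apply (4) to pass the last row, which holds some letter $\gamma$. The parameter in this application of (4) is $t^{m-1}u$.

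If the moving row holds $\beta$ at that point, it keeps $\beta$ with coefficient
$$t^{[\beta\prec\gamma]}\frac{1-t^{m-1}u}{1-t^mu}.$$
This gives (7) for every $\beta\ne\gamma$.

In all remaining terms the moving row ends with $\gamma$. These terms differ only by a permutation of the letters of the $m$ passed rows, so by (3) they involve the same polynomial. All coefficients in the expansion sum to $1$. Hence the total coefficient of this polynomial is $1-\sum_{\beta\ne\gamma}J(\beta)=J(\gamma)$.

For a jump to the left, the last parameter is again $t^{m-1}u$, and the exponent from (4) is $[\gamma\prec\beta]$. The same proof applies with the order reversed. ∎

**Lemma 3.** Equation (10) holds for right turns.

*Proof.* For $m=0$ this is (5), so let $m\geq 1$. The $m$ zeros have ranks $m-1,\dots,0$. Let $S$ be the set of their letters. Perform three operations:

1. jump right over the zeros, with parameter $u=t^{1-m}w$;
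2. apply (5);
3. jump back over the zeros, with parameter $gw$.

By (3), the polynomial reached depends only on the final letter $\beta$ of the moving row. So $F^z_\mu=\sum_{\beta\in C}\kappa(\beta)F^{z_\beta}_\nu$, where $\kappa(\beta)$ is the sum of the coefficients leading to $\beta$. These sums satisfy $\sum_\beta\kappa(\beta)=1$.

We first show that $\kappa(\beta)$ is unchanged when the signs of letters in $S$ are changed. By construction, $\kappa(\beta)$ is a rational function of $(t,cd,g,w)$. This function depends only on $m$ and on the signs and relative absolute values of the letters involved. So it suffices to treat $n=m+1$ and $\mu=(-1,0,\dots,0)$, where $w=qt^m$ and the four arguments are algebraically independent.

In that case, sign changes in $S$ leave $F^z_\mu$ unchanged, by (3). By (6), $F^{z_\beta}_\nu$ is a nonzero multiple of $\xi_\beta$ plus a constant. These $2m+2$ polynomials are linearly independent, so each $\kappa(\beta)$ is unchanged.

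Now fix $\beta\ne\alpha$, and choose the signs in $S$ so that $-\beta\in S\cup\{\alpha\}$. No row holds $\beta$ initially. Hence there is only one way to end with $\beta$: take $-\beta$ in operation 1, change its sign in operation 2, and keep it in operation 3. With $S'=(S\cup\{\alpha\})\setminus\{-\beta\}$, this gives
$$\kappa(\beta)=\frac{t^{\#\{\gamma\in S:\gamma\succ-\beta\}}\,\omega_u(\alpha,-\beta)}{1-tw}\cdot t_n^{[\beta<0]}p_R(w)\cdot\frac{t^{\#\{\gamma\in S':\gamma\prec\beta\}}(1-gw)}{1-gt^mw}.$$
Negation reverses $\prec$, and $(-S)\sqcup S'=C\setminus\{-\alpha,-\beta\}$. Therefore $\kappa(\beta)=K(\beta)$. Both families sum to $1$, so also $\kappa(\alpha)=K(\alpha)$. ∎

The effect of a move on $\mu$ does not depend on the letters. A **route** for $\mu$ is a sequence of moves taking $\mu$ to $0$. Its **diagram** has one box in row $i$ for each move made by the row that starts in position $i$. The boxes are read in the order of the moves.

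A **filling** puts one letter in each box. It is **$z$-admissible** if, starting from the state $(\mu,z)$, each letter in turn is an allowed outcome of its move. Its weight $\operatorname{wt}$ is the product of the weights of these outcomes.

**Theorem 4.** For every $\mu\in\mathbb Z^n$, every $z\in W$ and every route for $\mu$,
$$E^z_\mu=\Bigl(\frac{\chi(z)\chi(v_\mu)}{\chi(zv_\mu^{-1})}\Bigr)^{1/2}\,\frac{Q_\mu}{D_\mu}\,\prod_i(ct^{k_i})^{-|\mu_i|}\sum_{f\ z\text{-admissible}}\operatorname{wt}(f).$$
The number of terms is the product of $m+1$ over the jumps, $2m+2$ over the right turns, and $2$ over the left turns.

*Proof.* Iterating (10) and using $F^{z'}_0=1$ gives $F^z_\mu=\sum_f\operatorname{wt}(f)$. Now apply (1) and (2). ∎

**Example 5.** Let $\mu=(-1,0)$ and $z=1$. Use a right turn, with $m=1$ and $u=w=qt$, followed by a left turn. By (8),
$$K(-1)=\Omega t_nt^2(1-qt),\qquad K(-2)=\Omega t_nt(1-t),\qquad K(2)=\Omega t(1-t).$$
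So the coefficients of $x_1^{-1},x_2^{-1},x_2$ in $F^1_\mu$ are $ct\,\Omega\,p_L(t)$ times $1-qt$, $1-t$, $1-t$. Here $D_\mu=(1-qt)(1-gq^2t^2)$. The first coefficient equals $ct\,D_\mu/Q_\mu$, as (2) requires.

## 4. Proof of Theorem A

### 4.1 The doubling route

For $H\ge0$ we define a sequence of moves called *sweep $H$*. If $H>0$, it is applied only to vectors whose zeros are all at the right end. Call a row *selected* if it has height $H$ at the start of the sweep.

**Sweep $H$, for $H$ even.**

1. Take the unselected nonzero rows from left to right. Each jumps left over all the selected rows on its left.
2. If $H>0$, take the selected rows from right to left. Each jumps right over the rows that have already turned in this sweep, and then makes a right turn.

**Sweep $H$, for $H$ odd.**

1. Take the unselected nonzero rows from right to left. Each jumps right over all the selected rows on its right.
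2. Take the selected rows from left to right. Each jumps left over the rows that have already turned in this sweep, and then makes a left turn.

These moves are legal. In step 1, by induction, the selected rows to be passed form a run adjacent to the jumping row. Zeros do not interfere, because they are either selected or at the right end.

After step 1, the selected rows form a single run. It lies at the right end if $H=0$, at the left end if $H$ is odd, and at the end of the nonzero rows otherwise. In step 2, the rows that have already turned have a common value, of height $H-1$, so they can be passed in one jump.

Sweep $0$ moves all zeros to the right end. For $H>0$, sweep $H$ lowers the height of each selected row by one and changes no other value. In every sweep, each row that is nonzero at the start makes exactly one jump, possibly with $m=0$. The zero rows make no moves.

For $j\ge0$, let *pass $j$* consist of the sweeps
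$$2^j-1,\ 2^j-2,\ \dots,\ 1,\ 0.$$
The **doubling route** performs passes $0,1,2,\dots$ until the vector is $0$. This schedule is the familiar doubling trick from the theory of online algorithms.

Pass $0$ is just sweep $0$. New zeros arise only in sweep $1$, which is followed by sweep $0$. So the zeros are at the right end whenever a sweep with $H>0$ begins. Pass $j$ turns every row of height less than $2^j$ into a zero and leaves the other values unchanged.

For example, for $\mu=(0,-2,1)$ the passes $0,1,2,3$ end at
$$(-2,1,0),\qquad(-2,0,0),\qquad(-2,0,0),\qquad(0,0,0).$$

### 4.2 The upper bound

Consider a nonzero row $i$, with $2^{j-1}\le h_i<2^j$. It is nonzero at the start of every sweep of passes $0,\dots,j$, except the last sweep of pass $j$. So its number of jumps is
$$(1+2+\dots+2^j)-1=2^{j+1}-2<4h_i\le8|\mu_i|.$$
It also makes $|\mu_i|$ left turns and $\lfloor h_i/2\rfloor\le|\mu_i|$ right turns. Hence row $i$ of the diagram has at most $10|\mu_i|$ boxes.

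Every move has $m+1\le n$. So Theorem 4, applied to the doubling route, has at most
$$n^{8|\mu|}\cdot(2n)^{|\mu|}\cdot2^{|\mu|}=(4n^9)^{|\mu|}$$
terms.

### 4.3 The number of CSV-tableaux

The box-greedy word of [CGR, §3.1] corresponds to the following route. If some row is positive, the leftmost positive row travels to the left end and makes a left turn. On the way it passes each maximal run of zeros in one jump, and each nonzero row in a separate jump. If no row is positive, the last nonzero row makes a right turn.

The moves of this route are the compression sections of [CGR, §5.1]:

- A jump over $m$ zeros is a $0$-gap section, with $m+1$ allowed patterns.
- A right turn is an around-the-end section, with $2m+2$ allowed patterns.
- Every other move is an uncompressed step, with $2$ allowed patterns.

So this route has exactly as many admissible fillings as there are CSV-tableaux. Its around-the-end weights are the closed forms (8) and (9).

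After each positive row has turned once, all values are $\le0$, and row $i$ has absolute value at least $|\mu_i|-1$. From then on, the last nonzero row turns right, passes every other nonzero row, and turns left. Each such trip lowers its absolute value by one.

Of two rows $i$ and $j$, the one that vanishes first has therefore passed the other, while both were nonzero, at least $\min(|\mu_i|,|\mu_j|)-1$ times. Each such passage doubles the number of terms. So there are at least $2^{N(\mu)}$ CSV-tableaux. This proves Theorem A. ∎

For $\mu=(2,\dots,2)$, Theorem 4 gives the exact counts: $2^{n^2+2n}\,n!$ CSV-tableaux, against $(2^n\,n!)^3$ fillings for the doubling route. At $n=10$ these are about $4.8\cdot10^{42}$ and $5.1\cdot10^{28}$.

**Remark 6 (optimality of the order).** Let $\mu=(0^{n-r},1^r)$ and $z=1$. Let each $1$, from left to right, jump over all the zeros. Any $r$-subset $I$ of $\{1,\dots,n\}$ can end up as the set of letters of the nonzero rows. All weights are positive for $0<q,t,g<1$, so the total coefficient of each $I$ is nonzero.

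By (3) and (F5), every monomial $\prod_{i\in I}x_i$ then occurs in $E_\mu$. For $r\le\sqrt n$, any monomial expansion of $E_\mu$ therefore has at least $\binom nr\ge n^{|\mu|/2}$ terms.

## 5. Proof of Theorem B

The ring $A=\mathbb Z[q,t,a,b,c,d]$ is a unique factorization domain, and $T_1,\dots,T_n$ preserve $A[x^{\pm1}]$. So it suffices to show, for each prime $\pi$ of $A$, that $D_\mu E_\mu$ is *$\pi$-integral*. This means that its coefficients lie in the discrete valuation ring $O=A_{(\pi)}$.

Call $\pi$ *special* if, up to sign, $\pi=1-abcd\,q^rt^s$ with $r,s\ge0$. These binomials are irreducible, being linear and primitive in $d$. By (2),
$$D_\mu E_\mu=(\text{a Laurent monomial in }c,t)\cdot Q_\mu F^1_\mu. \tag{11}$$

### Case 1: $\pi$ is neither special nor one of the six variables

Expand $F^1_\mu$ along the route of §4.3. We list the denominators of the weights, ignoring monomials.

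- In each jump with $m>0$, a positive row passes nonpositive rows to its left. So $u=gq^rt^s$ with $r\ge1$ and $s\ge0$, and the denominator $1-t^mu$ is special.
- Row $i$ makes one left turn for each $w=q^rt^{k_i}$ with $0\le r<|\mu_i|$. The denominator is $(1-acw)(1-bcw)$.
- Row $i$ makes one right turn for each $w=q^rt^{k_i}$ with $0<r<\eta_i/2$. By (8) and (9), the denominator is $(1-tw)(1-cdw)$ times a special binomial.

The non-special factors in this list multiply to $Q_\mu$. So $Q_\mu F^1_\mu$ is $\pi$-integral, and (11) finishes this case.

### Case 2: $\pi$ is special

By (11), it suffices to show that $F^1_\mu$ is $\pi$-integral. The argument is a local form of evaluation duality [Sa], which also underlies Rains's theorem. The residue field of $O$ is $\mathbb Q(q,t,a,b,c)$, in which $d=(abc\,q^rt^s)^{-1}$.

Let $M$ be the $O$-span of the polynomials $F^z_\mu$, $z\in W$. It is stable under $T_1,\dots,T_n$. We show that it is also stable under $T_0$.

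Suppose $z(j)=1$ with $j>0$. Write $z=z's_1\cdots s_{j-1}$ with $z'\in\langle s_2,\dots,s_n\rangle$. Then $\sigma z=z's_1\cdots s_n\cdots s_j$, and lengths add in both products. Since $T_0$ commutes with $T_{z'}$,
$$T_0T_{\sigma z}=T_zY_j.$$
Thus $T_0F^{\sigma z}_\mu$ is a unit of $O$ times $F^z_\mu$. The quadratic relation then gives $T_0F^z_\mu\in OF^z_\mu+OF^{\sigma z}_\mu$. Every element of $W$ has the form $z$ or $\sigma z$, so $T_0M\subseteq M$.

Suppose that $M\not\subseteq O[x^{\pm1}]$. Choose the least $e\ge1$ with $\pi^eM\subseteq O[x^{\pm1}]$, and let $\overline M$ be the reduction of $\pi^eM$ modulo $\pi$. This space is nonzero and stable under all the $T_i$. Its elements vanish at $x^\circ$, because $\operatorname{ev}M\subseteq O$.

For $\nu\in\mathbb Z^n$, define a point $X(\nu)$ by
$$X_i(\nu)=\begin{cases}q^{\nu_i}\,ct^{k_i(\nu)}&\nu_i>0,\\ q^{\nu_i}\,(ct^{k_i(\nu)})^{-1}&\nu_i\le0.\end{cases}$$
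Then $X(0)=x^\circ$. If $s_i\nu\ne\nu$, then $X(s_i\nu)=s_iX(\nu)$, since rows keep their ranks.

In that case $\phi_i(X(\nu))$ is finite and nonzero in the residue field. Indeed, the relevant monomial $X_1^2/q$, $X_{i+1}/X_i$ or $X_n$ contains a nonzero power of $q$. Also, none of $a,b,d$ is a monomial in $q,t,c$.

For any Laurent polynomial $f$,
$$(T_if)(X)=(t_i-\phi_i(X))f(X)+\phi_i(X)f(s_iX).$$
So if all of $\overline M$ vanishes at $X(\nu)$, it also vanishes at $X(s_i\nu)$. By Lemma 1, $\overline M$ vanishes at every $X(\nu)$.

For $\nu_1<\dots<\nu_n<0$ we have $X_i(\nu)=q^{\nu_i}x_i^\circ$. These points are Zariski dense, as one sees by varying $\nu_1$, then $\nu_2$, and so on. Hence $\overline M=0$, a contradiction.

### Case 3: $\pi\in\{q,t,a,b,c,d\}$

We show that $E_\mu$ itself is $\pi$-integral, by induction along raising steps.

In a raising step (F1), the proof of Lemma 1 shows that $u$ is a nonconstant monomial in $A$. In (F2), so are $cdw$, $gw$ and $gw^2$. Hence both steps preserve $\pi$-integrality.

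If $\pi=q$, then (F3) preserves it too. The operator $U$ does not involve $q$, and the denominator $1-abcd\,w^2$ of $p_L(w)^{-1}$ is prime to $q$.

If $\pi\ne q$, we rewrite (F3). From $T_\sigma=T_0^{-1}Y_1$, $Y_1E_\nu=t^{n-1}gwE_\nu$ and $t_0T_0^{-1}=T_0+1-t_0$, we get
$$UE_\nu=cw\,x_1(T_0+1-t_0)E_\nu.$$
So (F3) becomes
$$E_{s_0\nu}=q^{-\nu_1}\Bigl(x_1(T_0+1-t_0)+\frac{ab(c+d)w-a-b}{1-abcd\,w^2}\Bigr)E_\nu.$$
This preserves $\pi$-integrality, since $T_0$ preserves $A[q^{-1}][x^{\pm1}]$.

The three cases prove that $D_\mu T_zE_\mu\in A[x^{\pm1}]$.

### Sharpness

The factors of $D_\mu$ involving $g$ are special primes, and no special prime divides $Q_\mu$. By (2), each of them occurs to its full multiplicity in the denominator of $\operatorname{ev}(T_zE_\mu)=\chi(z)\operatorname{ev}E_\mu$. So none can be omitted.

### Symmetric polynomials

By (F5), $D_\lambda P_\lambda\in A[x^{\pm1}]$. It remains to compute $D_\lambda$.

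If $\lambda_i>0$, then $k_i=n-i^*$, where $i\mapsto i^*$ reverses each block of equal positive parts. In the first product defining $D_\lambda$, write $r=\lambda_i-j$ with $1\le j<\lambda_i$. In the second, write $r=\lambda_i+j-1$ with $1\le j\le\lambda_i$.

The arguments of $\rho$ become $2j-1+\frac i{n+1}$ and $2j-1-\frac i{n+1}$ respectively. In both cases $\rho$ counts the rows of length less than $j$, so it equals $n-\lambda'_j$. Reindexing by $i^*$ gives
$$D_\lambda=C^+_\lambda\prod_{(i,j)\in\lambda,\ j<\lambda_i}\bigl(1-q^{\lambda_i-j}t^{\lambda'_j-i+1}\bigr).$$
This completes the proof of Theorem B. ∎
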